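\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Isom}{\operatorname{Isom}}

\begin{document}

\title[Smoothness of subRiemannian isometries: an elementary proof]
{An elementary proof of the smoothness of subRiemannian isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smoothness of isometries, exponential map, subRiemannian geometry}

\begin{abstract}
We give a short proof that every distance-preserving bijection between subRiemannian manifolds is smooth. This is a theorem of Capogna and Le Donne in the equiregular case, and of Yan, Zhang and Zhang in general. An inf-convolution argument shows that the inverse map is Lipschitz in coordinates on a suitable open set, and one point of differentiability then gives a formula for the map. Neither subelliptic estimates nor Agrachev's theorem on the smooth points of the distance is used.
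\end{abstract}

\maketitle

\section{Introduction}

The distance of a Riemannian manifold determines its smooth structure: by the theorem of Myers and Steenrod \cite{MS}, a bijection that preserves distances is a diffeomorphism. One can prove this by following geodesics, by using distance functions as coordinates (see \cite{AK} for this method in Finsler geometry), or by using harmonic coordinates \cite{Taylor}. Each method meets a difficulty in subRiemannian geometry. Shortest curves need not solve the geodesic equation, the squared distance is not smooth near the diagonal, and there is no obvious smooth volume that the map must preserve. In coordinates, the map is at first only H\"older continuous.

In this paper a \emph{subRiemannian manifold} is a connected smooth manifold $M$ with a bracket-generating subbundle $\Delta\subset TM$ and a smooth inner product on $\Delta$. A Lipschitz curve is \emph{horizontal} if it is almost everywhere tangent to $\Delta$, and $d(x,y)$ is the infimum of the lengths of the horizontal curves from $x$ to $y$.\footnote{It is standard that smooth horizontal curves, which are used in \cite{CL}, give the same distance. One approximates the control by a piecewise constant one, corrects the endpoint by the Chow--Rashevsky theorem, and reparametrizes so as to stop at the corners.} An \emph{isometry} is a distance-preserving bijection.

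SubRiemannian isometries were first studied, through geodesics, by Strichartz \cite{Str} and Hamenst\"adt \cite{Ham}. Hamenst\"adt's work gives smoothness when all shortest curves are normal, that is, solve the geodesic equation. For Carnot groups see also \cite{Kis,LO}. Capogna and Le Donne \cite[Theorem 1.2]{CL} proved that an isometry is smooth on every open set where the structure is equiregular, and hence on an open dense set. They show that isometries preserve Popp's measure, using tangent cones, the isometries of Carnot groups and a density formula for the spherical Hausdorff measure. They then bootstrap with the Rothschild--Stein estimates. Recently Yan, Zhang and Zhang \cite[Theorem 1.1 and Remark 3.3]{YZZ} removed the equiregularity hypothesis. Our purpose is to give a simpler proof of the theorem in this stronger form.

\begin{theorem}\label{main}
Let $\Omega\subset M$ and $\tilde\Omega\subset\tilde M$ be open subsets of subRiemannian manifolds. Every isometry $F:\Omega\to\tilde\Omega$ is a $C^\infty$ diffeomorphism.
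\end{theorem}

The closest earlier proof is that of \cite{YZZ}. It uses Agrachev's theorem \cite{Agr}, \cite[Theorem 11.8]{ABB} that the smooth points of the distance from a given point form an open dense set. Intersecting these sets for the source and the target, one finds distance functions that are smooth coordinates on both sides. This deduction is short, and the work lies in Agrachev's theorem. The proof in \cite{Agr} combines compactness of minimizers in $H^1$, an analysis of the rank of the endpoint map along abnormal minimizers, the theorems of Rademacher and Sard, and the theory of conjugate points.

We show that no density statement is needed. It is enough to have one pair of points near which the distance of the source is smooth, and nothing of the kind is required in the target. Call a pair $(q,p)\in M\times M$ \emph{good} if $d^2$ is smooth near $(q,p)$ and the map into $T_q^*M$ that sends $y$ to the differential of $d(\cdot,y)^2$ at $q$ is a local diffeomorphism at $y=p$. Theorem \ref{main} comes from two propositions.

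\begin{proposition}\label{good}
Every neighborhood of a point $p\in M$ contains a point $q$ such that $(q,p)$ is good.
\end{proposition}

This statement is contained in \cite{Agr}, and the rank of the exponential map, on which it depends, was studied earlier in \cite{Ham}. We prove it directly from the constant rank theorem. As in Krener's proof of Chow's theorem \cite{Kre}, the last step is that a submanifold tangent to $\Delta$ must be open.

\begin{proposition}\label{lip}
Let $F$ be as in Theorem \ref{main} and let $p\in\Omega$. If $q$ is close enough to $p$ and $(q,p)$ is good, then $F^{-1}$ is Lipschitz in coordinates near $F(q)$.
\end{proposition}

This is the step that replaces Agrachev's theorem. In place of the distance coordinates of \cite{AK,YZZ} we use, in a chart of the target, functions of the form
\[
x\longmapsto \inf_w\big\{\tfrac12 \tilde d(x,w)^2+K|w-w_0|\big\}.
\]
They are Lipschitz in that chart, however irregular the distance $\tilde d$ may be. For large $K$ their pull-backs by $F$ are close, in the Lipschitz seminorm, to linear coordinates near $q$.

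By Proposition \ref{lip} and Rademacher's theorem, $F^{-1}$ is differentiable at some point near $F(q)$. As in the classical approach through geodesics \cite{MS,Str,Ham}, the differential at that one point determines $F$ through the exponential map. The resulting formula \eqref{formula} is smooth near $p$.

Apart from calculus and basic facts on ordinary differential equations, the proof thus quotes three results: the Chow--Rashevsky theorem, the local existence of shortest curves, and Rademacher's theorem. All three are also used in \cite{Agr}. Everything else is proved below.

As in \cite{CL,YZZ}, classical results on transformation groups give the following consequence.

\begin{corollary}\label{lie}
The isometry group $\Isom(M)$ of a subRiemannian manifold, with the compact-open topology, is a finite-dimensional Lie group of smooth transformations.
\end{corollary}

\section{Definitions and preliminary results}\label{prelim}

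The material in this section is standard. We include the proofs of the three lemmas so that the whole argument can be checked here.

\subsection{The local model}\label{model}
We use two facts about a subRiemannian manifold, for which see \cite[Chapter 3]{ABB} or \cite[Chapters 1 and 2]{Mon}.
\begin{enumerate}
\item[(i)] The distance $d$ is finite and induces the manifold topology (Chow--Rashevsky).
\item[(ii)] Every point has a neighborhood any two points of which are joined by a shortest horizontal curve.
\end{enumerate}
By (i), isometries are homeomorphisms.

Fix $p\in M$. Identify with $\R^n$ a neighborhood of $p$ on which $\Delta$ has an orthonormal frame, so that $p=0$. From now on, norms, gradients, orthogonality and Lipschitz constants are Euclidean. Multiply the frame by a function $\chi\in C_c^\infty(\R^n;[0,1])$ equal to $1$ near $p$, and call the resulting fields $X_1,\dots,X_r$.

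A \emph{control} is a function $u\in L^\infty([0,1];\R^r)$. Its \emph{trajectories} are the solutions of $\dot\gamma=\sum_i u_iX_i(\gamma)$, and $\Phi_u:\R^n\to\R^n$ is the map $\gamma(0)\mapsto\gamma(1)$. Set
\[
J(u)=\frac12\int_0^1|u|^2\,dt,\qquad
c(x,y)=\inf\{J(u):\Phi_u(x)=y\}\in[0,\infty].
\]
The fields and their derivatives are bounded. Hence, by the Cauchy--Schwarz and Gronwall inequalities, there is $C>0$ such that
\begin{equation}\label{gronwall}
|x-y|^2\le C\,c(x,y),\qquad
|\Phi_u(x)-\Phi_u(y)|\le e^{C\sqrt{J(u)}}\,|x-y|
\end{equation}
for all $x,y\in\R^n$ and all controls $u$.

Let $O$ be the open $d$-ball of center $p$ and radius $\rho$. We take $\rho$ so small that (ii) holds for $O$ and $\chi=1$ on the concentric $d$-ball of radius $3\rho$. Then $O$ is a bounded open subset of $\R^n$, and
\begin{equation}\label{cd}
c=\tfrac12d^2\ \text{ on } O\times O,\ \text{ where the infimum defining $c$ is attained.}
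\end{equation}
Indeed, a trajectory of $u$ is horizontal with speed at most $|u|$, so $\frac12d^2\le c$. Conversely, a shortest curve between two points of $O$ stays where $\chi=1$. At constant speed, it is a trajectory of a control with $J=\frac12d^2$. In particular, $c$ is continuous and less than $2\rho^2$ on $O\times O$.

\subsection{The exponential map}
Let $H(x,a)=\frac12\sum_i(a\cdot X_i(x))^2$ for $x,a\in\R^n$. Hamilton's equations for $H$ are
\begin{equation}\label{ham}
\dot\gamma=\sum_i u_iX_i(\gamma),\qquad
\dot\xi=-\sum_i u_i\,DX_i(\gamma)^{T}\xi,\qquad
u_i=\xi\cdot X_i(\gamma).
\end{equation}
Along a solution $\frac12|u|^2=H(\gamma,\xi)$ is constant, so solutions exist for all times. Let $\exp_x(a)=\gamma(1)$, where $(\gamma,\xi)$ is the solution starting at $(x,a)$. This is a smooth function of $(x,a)$. It equals $x$ if $a=0$ or if $x$ is outside the support of $\chi$.

The first lemma is the first variation formula in the form used by Rifford and Tr\'elat \cite{RT}; see also \cite[Proposition 5.5]{FR}. One endpoint is free, which is why no abnormal case occurs.

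\begin{lemma}\label{variation}
Let $x,y\in O$, and let $\varphi$ be a function defined near $x$ and differentiable at $x$, with gradient $a$. If $c(\cdot,y)+\varphi$ has a local minimum at $x$, then
\[
y=\exp_x(a)\qquad\text{and}\qquad c(x,y)=H(x,a).
\]
\end{lemma}

\begin{proof}
By \eqref{cd} there is a control $u$ with $J(u)=c(x,y)$ and a trajectory $\gamma$ of $u$ from $x$ to $y$. Given a control $v$, let $\gamma_s$ be the trajectory of $u+sv$ with $\gamma_s(1)=y$. We have $J(u+sv)\ge c(\gamma_s(0),y)$, with equality at $s=0$. So $J(u+sv)+\varphi(\gamma_s(0))$ has a local minimum at $s=0$. With $w=\partial_s\gamma_s|_{s=0}$, this gives
\[
\int_0^1u\cdot v\,dt+a\cdot w(0)=0 .
\]
Here $w(1)=0$ and $\dot w=\sum_iu_i\,DX_i(\gamma)w+\sum_iv_iX_i(\gamma)$. Let $\xi$ solve the second equation in \eqref{ham}, which is linear, with $\xi(0)=a$. Then $\frac{d}{dt}(\xi\cdot w)=\sum_iv_i\,\xi\cdot X_i(\gamma)$, and therefore
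\[
\int_0^1u\cdot v\,dt=-a\cdot w(0)=\int_0^1\sum_iv_i\,\xi\cdot X_i(\gamma)\,dt .
\]
Since $v$ is arbitrary, $u_i=\xi\cdot X_i(\gamma)$ almost everywhere. Thus $(\gamma,\xi)$ solves \eqref{ham}, so $y=\exp_x(a)$ and $J(u)=H(x,a)$.
\end{proof}

For small $a$ the converse holds. This is a form of the fact that short normal geodesics are shortest curves.

\begin{lemma}\label{short}
There is $\delta>0$ such that the following holds for $|a|<\delta$. The map $x\mapsto\exp_x(a)$ is a diffeomorphism of $\R^n$. If $y=\exp_x(a)$ and $|y|<\delta$, then $x$ lies in $O$ and minimizes $z\mapsto c(z,y)+a\cdot z$ on $\R^n$, and $c(x,y)=H(x,a)$.
\end{lemma}

\begin{proof}
The smooth map $(x,a)\mapsto\exp_x(a)-x$ vanishes for $a=0$ and for $x$ outside a fixed compact set. For small $a$ it is therefore $\frac12$-Lipschitz in $x$, which gives the first claim.

Decrease $\delta$ so that $\{|z|\le(1+C)\delta\}\subset O$. The function $z\mapsto c(z,y)+a\cdot(z-y)$ vanishes at $y$. By \eqref{gronwall} it is positive outside the ball $\{|z-y|\le C\delta\}\subset O$, and it is continuous on this ball. Hence it attains its minimum over $\R^n$ at some $z_0\in O$. Lemma \ref{variation} gives $y=\exp_{z_0}(a)$ and $c(z_0,y)=H(z_0,a)$. By the first claim, $z_0=x$.
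\end{proof}

\subsection{Inf-convolutions}
The last lemma is the usual Lipschitz estimate for a value function in optimal control; compare \cite[Chapter 7]{CS}.

\begin{lemma}\label{value}
For $w_0\in\R^n$ and $K>0$, the function
\[
h(x)=\inf_{w\in\R^n}\big\{c(x,w)+K|w-w_0|\big\}
\]
is Lipschitz on bounded subsets of $\R^n$.
\end{lemma}

\begin{proof}
By definition, $h(x)=\inf_u\{J(u)+K|\Phi_u(x)-w_0|\}$. On the ball $|x-w_0|\le R$, comparison with $u=0$ shows that we may restrict to controls with $J(u)\le KR$. By \eqref{gronwall}, $h$ is there an infimum of functions with the common Lipschitz constant $Ke^{C\sqrt{KR}}$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{good}}
Take a local model at $p=0$ with $O$ inside the given neighborhood. For $|a|<\delta$, let $Z(a)\in O$ be the unique point such that
\begin{equation}\label{Z}
\exp_{Z(a)}(a)=p .
\end{equation}
It exists by Lemma \ref{short}, and $Z$ is smooth by the implicit function theorem. We claim that $DZ$ is invertible somewhere.

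By Lemma \ref{short}, the function
\[
f(a):=\min_z\{c(z,p)+a\cdot z\}=H(Z(a),a)+a\cdot Z(a)
\]
is smooth. We have $f(b)\le c(Z(a),p)+b\cdot Z(a)$, with equality at $b=a$, so $\nabla f(a)=Z(a)$. Thus $DZ$ is symmetric, and its kernel is the orthogonal complement of its image.

Let $k$ be the maximal rank of $DZ$. By the constant rank theorem, $Z$ restricts to a submersion from a nonempty open set $A$ onto a $k$-dimensional submanifold $S\subset O$. Fix $a\in A$ and put $z=Z(a)$. The fiber $A\cap Z^{-1}(z)$ is a submanifold with the same tangent space at all of its points, namely $\ker DZ=(T_zS)^\perp$. Near $a$ it therefore coincides with the affine space $a+(T_zS)^\perp$. So for $v\perp T_zS$ and small $t$ we have $Z(a+tv)=z$, and Lemma \ref{short} gives
\[
H(z,a+tv)=c(z,p).
\]
The coefficient of $t^2$ on the left must vanish, that is, $v\cdot X_i(z)=0$ for all $i$. Hence the fields $X_i$ are tangent to $S$ at every point of $S$, and so are their iterated brackets. These span $\R^n$ at each point of $O$. Thus $k=n$, as claimed.

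Choose $a_0$ with $DZ(a_0)$ invertible and set $q=Z(a_0)$. Differentiating \eqref{Z} gives $D_a\exp=-D_x\exp\circ DZ$ at $(q,a_0)$, and $D_x\exp$ is invertible by Lemma \ref{short}. So $D_a\exp$ is invertible there. Consequently the equation $\exp_x(a)=y$ has a smooth solution $a=\alpha(x,y)$ near $(q,p)$, with $\alpha(q,p)=a_0$ and $D_y\alpha(q,p)$ invertible. For $(x,y)$ near $(q,p)$, Lemma \ref{short} shows first that $c(x,y)=H(x,\alpha(x,y))$ is smooth, and then, by the minimizing property, that $\nabla_xc(x,y)=-\alpha(x,y)$. By \eqref{cd}, the pair $(q,p)$ is good.
\qed

\subsection{Proof of Proposition \ref{lip}}\label{prooflip}
Take local models at $p$ and at $F(p)$, and mark the objects of the second one with a tilde. Use the same radius $\rho$ in both, so small that $O\subset\Omega$ and $\tilde O\subset\tilde\Omega$. Then $F$ is a homeomorphism of $O$ onto $\tilde O$, and
\begin{equation}\label{iso}
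\tilde c(F(x),F(y))=c(x,y)\qquad\text{for }x,y\in O.
\end{equation}

Let $q\in O$ be such that $(q,p)$ is good. As $y$ varies near $p$, the vectors $\nabla_xc(q,y)$ fill an open set. So there are $y_1,\dots,y_n\in O$ such that $c$ is smooth near each $(q,y_j)$ and the vectors $a_j=\nabla_xc(q,y_j)$ form a basis of $\R^n$. Fix $\eps>0$ such that
\[
\max_j|a_j\cdot v|\ge2\eps|v|\qquad\text{for all }v\in\R^n .
\]
Choose an open Euclidean ball $U\subset O$ centered at $q$, and open neighborhoods $V_j\subset O$ of $y_j$, such that $c$ is smooth on $U\times V_j$ and
\begin{equation}\label{close}
|\nabla_xc-a_j|\le\eps\qquad\text{on }U\times V_j .
\end{equation}
Since $F(V_j)$ is open, there is $K>0$ such that $K|w-F(y_j)|\ge2\rho^2$ for all $j$ and all $w\notin F(V_j)$. By Lemma \ref{value}, applied in the target, the functions
\[
h_j(\tilde x)=\inf_w\big\{\tilde c(\tilde x,w)+K|w-F(y_j)|\big\}
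\]
have a common Lipschitz constant $L$ on $\tilde O$.

Let $\tilde x=F(x)$ with $x\in U$. In the infimum, $w=F(y_j)$ gives the value $c(x,y_j)<2\rho^2$, whereas every $w\notin F(V_j)$ gives at least $2\rho^2$. So only $w\in F(V_j)$ matter, and \eqref{iso} yields
\[
h_j(F(x))-a_j\cdot x=\inf_{y\in V_j}\big\{c(x,y)-a_j\cdot x+K|F(y)-F(y_j)|\big\}.
\]
By \eqref{close} and the convexity of $U$, for each $y$ the expression in braces is an $\eps$-Lipschitz function of $x\in U$. Hence so is the left-hand side. For $x,z\in U$ we conclude that
\[
2\eps|x-z|\le\max_j|a_j\cdot(x-z)|\le\eps|x-z|+L\,|F(x)-F(z)| .
\]
Thus $F^{-1}$ is $(L/\eps)$-Lipschitz on the open set $F(U)$.
\qed

\subsection{Proof of Theorem \ref{main}}
Fix $p\in\Omega$, take local models as in Section \ref{prooflip}, and write $G=F^{-1}$. By Propositions \ref{good} and \ref{lip}, there are nonempty open sets $U,V\subset O$, with $p\in V$, such that $c$ is smooth on $U\times V$ and $G$ is Lipschitz on $F(U)$. Rademacher's theorem says that a Lipschitz map between open subsets of Euclidean spaces is differentiable almost everywhere. So $G$ is differentiable at some point $\tilde x_0=F(x_0)$ with $x_0\in U$.

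Let $y\in V$. The function $\varphi=-c(G(\cdot),y)$ is differentiable at $\tilde x_0$ by the chain rule. By \eqref{iso}, the sum $\tilde c(\cdot,F(y))+\varphi$ vanishes on $F(U)$, so it has a local minimum at $\tilde x_0$. Lemma \ref{variation}, applied in the target, gives
\begin{equation}\label{formula}
F(y)=\widetilde{\exp}_{\tilde x_0}\big(-DG(\tilde x_0)^{T}\,\nabla_xc(x_0,y)\big),\qquad y\in V.
\end{equation}
The point $\tilde x_0$ and the matrix $DG(\tilde x_0)$ do not depend on $y$, so the right-hand side is smooth in $y$. Hence $F$ is smooth near the arbitrary point $p$. The same argument applies to the isometry $F^{-1}$.
\qed

\begin{remark}
The linear independence of $X_1,\dots,X_r$ was never used. The proof therefore also covers the structures of varying rank considered in \cite{YZZ}, for which (i) and (ii) of Section \ref{model} hold by \cite[Chapter 3]{ABB}. One replaces the orthonormal frame by a local generating family.
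\end{remark}

\subsection{Proof of Corollary \ref{lie}}
The isometry group of a connected, locally compact metric space is locally compact in the compact-open topology \cite{DW}, and it acts continuously and effectively. A locally compact group that acts continuously and effectively on a connected manifold by smooth diffeomorphisms is a Lie group \cite{BM}, \cite[p.~208, Theorem 2]{MZ}. By Theorem \ref{main}, this applies to $\Isom(M)$.
\qed

\end{document}
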